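\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\numberwithin{equation}{section}

\begin{document}

\title[Quasi-particle bases for $U_q(A_n^{(1)})$]{A short proof of the quasi-particle basis theorem for $U_q(A_n^{(1)})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ko\v{z}i\'c constructed two quasi-particle bases of the principal subspace $W(c_0\Lambda_0+c_j\Lambda_j)$ for the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_{n+1})$. We give a short proof of his theorem. The quasi-particle monomials are obtained by specializing one symmetric series to geometric progressions. An explicit formula for this series yields both spanning and linear independence, for the two bases at once.
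\end{abstract}

\maketitle

\section*{Introduction}

Drinfeld's realization \cite{D} describes a quantum affine algebra by currents. On modules of level one, Frenkel and Jing \cite{FJ} expressed these currents as vertex operators, and the Drinfeld coproduct \cite{DI} carries their formulas to higher levels. In this way Ding and Miwa \cite{DM} located the zeros and poles of products of currents and found the quantum integrability condition. Ding and Feigin \cite{DF} then modified the currents so that those of one color commute.

Principal subspaces of modules for affine Lie algebras go back to Feigin and Stoyanovsky \cite{FS}. Georgiev \cite{G} gave them quasi-particle bases in type $A_n^{(1)}$, and his method has since been carried to other types; see, e.g., \cite{BK}. In \cite{K}, Ko\v{z}i\'c defined principal subspaces $W(\Lambda)$ and two types of quasi-particles for $U_q(\widehat{\mathfrak{sl}}_{n+1})$. His main result, which we reprove here, concerns two sets $\mathfrak{B}_{W(\Lambda)}$ and $\bar{\mathfrak{B}}_{W(\Lambda)}$ of quasi-particle monomials, recalled in Definition \ref{def:B}.

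\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{Let $\Lambda=c_0\Lambda_0+c_j\Lambda_j$, where $1\le j\le n$, $c_0,c_j\in\ZZ_{\ge0}$ and $c_0+c_j>0$. Then each of $\{bv_\Lambda \mid b\in\mathfrak{B}_{W(\Lambda)}\}$ and $\{bv_\Lambda \mid b\in\bar{\mathfrak{B}}_{W(\Lambda)}\}$ is a basis of $W(\Lambda)$.}
\medskip

The proof in \cite{K}, the only one known to us, follows Georgiev. Spanning is shown for type 2 by a straightening algorithm built on three families of relations. Independence is shown for type 1 by a second algorithm, which uses a modification of Koyama's intertwining operator \cite{Koy} to remove the quasi-particles one by one. A comparison of dimensions joins the two halves.

We need neither algorithm and no intertwining operator. We normalize a product of currents applied to $v_\Lambda$ so that it becomes a symmetric series $F$, and write $F$ as an explicit sum. Specializing the variables to progressions $y,q^2y,q^4y,\ldots$ filters $W(\Lambda)$. The explicit sum shows that, in each layer, the specialized series factors as $GH$, where $G$ is a product of linear forms. The coefficients of $H$ span the layer. They are independent because they project to distinct monomials in a polynomial ring. The quasi-particle monomials of either type are triangular with respect to them. Besides the definition and basic properties of $L(\Lambda)$, we quote only the Frenkel--Jing construction and the Drinfeld coproduct. No lemma of \cite{K} or \cite{G} is assumed.

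The ingredients have a history. Filtering by specializations is the method of \cite{FS}. It is called the Gordon filtration in \cite{FJMMT}, where vertex operators also serve to show that the resulting bounds are sharp, and it is applied to $\widehat{\mathfrak{sl}}_{n+1}$ in \cite{AKS}. Its version with geometric progressions is standard for shuffle algebras \cite{FHHSY,T}, and a functional model for $U_q(\widehat{\mathfrak{sl}}_2)$ appears in \cite{DF}. Lemma \ref{lem:admissible} is the argument of \cite{DM}, also used in \cite{K}. The treatment of adjacent colors in Proposition \ref{pro:div} is modeled on the usual check of wheel conditions for a shuffle product \cite{T}; it replaces the analysis of poles in \cite[Section 3.2]{K}. The projection in Section \ref{sec:indep} is Georgiev's, in the form used in \cite{K}. Our contribution is to derive the whole theorem from one formula by these means.

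Section \ref{sec:prelim} fixes notation and states the quoted results. Section \ref{sec:qp} introduces $F$ and expresses the quasi-particles through it. Spanning is proved in Section \ref{sec:span} and independence in Section \ref{sec:indep}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The quantum affine algebra}
We work over $\FF=\mathbb{C}(q^{1/2})$, with $q$ an indeterminate, and put $[r]=(q^r-q^{-r})/(q-q^{-1})$. Let $\alpha_i$ and $\lambda_i$, $1\le i\le n$, be the simple roots and fundamental weights of $\mathfrak{sl}_{n+1}$. Let $Q$ be the root lattice, $\lambda_0=0$ and $a_{ii'}=(\alpha_i,\alpha_{i'})$. The indices $1,\ldots,n$ are called \emph{colors}, and $i,i'$ are \emph{adjacent} if $a_{ii'}=-1$.

The Drinfeld generators of $U_q(\widehat{\mathfrak{sl}}_{n+1})$ are $x^\pm_{\alpha_i}(l)$, $a_i(r)$, $K_i^{\pm1}$, $\gamma^{\pm1/2}$ and $q^{\pm d}$, normalized as in \cite[Definition 1.1]{K}. Set
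$$x_i(z)=\sum_{l\in\ZZ}x^+_{\alpha_i}(l)z^{-l-1},\qquad
\phi_i(z)=K_i^{-1}\exp\Bigl(-(q-q^{-1})\sum_{r\ge1}a_i(-r)z^r\Bigr).$$
Among the defining relations are $K_ix_{i'}(w)K_i^{-1}=q^{a_{ii'}}x_{i'}(w)$ and
\begin{gather}
(z-q^{a_{ii'}}w)\,x_i(z)x_{i'}(w)=-(w-q^{a_{ii'}}z)\,x_{i'}(w)x_i(z),\label{eq:xx}\\
x_i(z)x_{i'}(w)=x_{i'}(w)x_i(z)\quad\text{if }a_{ii'}=0,\label{eq:comm}\\
[a_i(r),x_{i'}(w)]=\frac{[a_{ii'}r]}{r}\gamma^{-r/2}w^r x_{i'}(w)\quad\text{for }r>0.\label{eq:ax}
\end{gather}

Throughout, $\Lambda=c_0\Lambda_0+c_j\Lambda_j$ has level $c=c_0+c_j>0$, and
$$j_s=0\quad(1\le s\le c_0),\qquad j_s=j\quad(c_0<s\le c).$$
Let $V=L(\Lambda)$ be the irreducible module with highest weight $\Lambda$ and highest weight vector $v_\Lambda$. On $V$ we have $\gamma^{1/2}=q^{c/2}$ and $x_i(z)\in\Hom(V,V((z)))$, and $a_i(r)v_\Lambda=0$ for $r>0$.

A product $x_{i_1}(z_1)\cdots x_{i_N}(z_N)$ maps $V$ to $V((z_1))\cdots((z_N))$, which is a vector space over the field $\FF((z_1))\cdots((z_N))$. Rational functions multiplying such a product are expanded in this field. We write $V((z_1,\ldots,z_N))$ for the smaller space $V[[z_1,\ldots,z_N]][z_1^{-1},\ldots,z_N^{-1}]$. In an element of the smaller space one may replace each variable by a nonzero multiple of any variable.

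\subsection{The Frenkel--Jing construction and tensor products}

\begin{thm}[\cite{FJ}]\label{thm:FJ}
For $0\le k\le n$, the module $L(\Lambda_k)$ can be realized as the free module over $\FF[a_i(-r)\mid 1\le i\le n,\ r\ge1]$ with basis $e^\mu$, $\mu\in\lambda_k+Q$, and highest weight vector $e^{\lambda_k}$. The $a_i(r)$, $r>0$, annihilate all $e^\mu$ and satisfy $[a_i(r),a_{i'}(-r')]=\delta_{rr'}[a_{ii'}r][r]/r$. Moreover, $K_i=q^{\partial_i}$ and
$$x_i(z)=\exp\Bigl(\sum_{r\ge1}\frac{q^{-r/2}}{[r]}a_i(-r)z^r\Bigr)\exp\Bigl(-\sum_{r\ge1}\frac{q^{-r/2}}{[r]}a_i(r)z^{-r}\Bigr)e^{\alpha_i}z^{\partial_i},$$
where $\partial_ie^\mu=(\alpha_i,\mu)e^\mu$ and $e^{\alpha_i}e^\mu=\pm e^{\mu+\alpha_i}$.
\end{thm}

Normal ordering moves the $a_i(r)$ with $r>0$ and the $z^{\partial_i}$ to the right. By the commutator in the theorem, it gives
\begin{align}
x_i(z)x_{i'}(w)&={:}x_i(z)x_{i'}(w){:}\cdot
\begin{cases}(z-w)(z-q^{-2}w)&\text{if }a_{ii'}=2,\\ (z-q^{-1}w)^{-1}&\text{if }a_{ii'}=-1,\\ 1&\text{if }a_{ii'}=0,\end{cases}\label{eq:ope1}\\
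x_i(z)\phi_{i'}(wq^{1/2})&=\frac{q^{a_{ii'}}z-w}{z-q^{a_{ii'}}w}\,\phi_{i'}(wq^{1/2})x_i(z).\label{eq:ope2}
\end{align}

\begin{thm}[\cite{DI}; see also \cite{DM}]\label{thm:DI}
The Drinfeld coproduct makes $T=L(\Lambda_{j_1})\otimes\cdots\otimes L(\Lambda_{j_c})$ a module of level $c$, with the usual weight grading of a tensor product. On it $x_i(z)=\sum_{s=1}^c x_i^{(s)}(z)$, where
$$x_i^{(s)}(z)=q^{s-1}\,\phi_i(zq^{1/2})\otimes\cdots\otimes\phi_i(zq^{s-3/2})\otimes x_i(zq^{s-1})\otimes1^{\otimes(c-s)}.$$
\end{thm}

The scalar $q^{s-1}$ appears because the currents in \cite{DI,DM} are our $zx_i(z)$; its value plays no role. The weights of $T$ show that it is integrable and that $e^{\lambda_{j_1}}\otimes\cdots\otimes e^{\lambda_{j_c}}$ is a highest weight vector. Integrable highest weight modules are irreducible \cite[Chapter 6]{L}. We may therefore take this vector as $v_\Lambda$ and regard $V$ as a submodule of $T$.

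Write $a_i^{(s)}(-r)$ for $a_i(-r)$ acting in the $s$-th factor, and let $S$ be the polynomial ring in all these operators. Then $T$ is a free $S$-module with basis $e^{\mu_1}\otimes\cdots\otimes e^{\mu_c}$. The creation part of $x_i^{(s)}(z)$ is the following element of $S[[z]]$:
\begin{equation}\label{eq:E}
E_i^{(s)}(z)=\exp\sum_{r\ge1}\Bigl(\frac{q^{(s-3/2)r}}{[r]}a_i^{(s)}(-r)-(q-q^{-1})\sum_{t<s}q^{(t-1/2)r}a_i^{(t)}(-r)\Bigr)z^r.
\end{equation}

\subsection{Ding--Feigin operators}
Following \cite{DF,K}, define on $V$
$$\bar x_i(z)=x_i(z)k_i^+(z),\qquad k_i^+(z)=\exp\Bigl(-(q-q^{-1})\sum_{r\ge1}\frac{q^{2r+cr/2}}{1+q^{2r}}a_i(r)z^{-r}\Bigr).$$
Then $k_i^+(z)v_\Lambda=v_\Lambda$, and \eqref{eq:ax} gives
\begin{equation}\label{eq:kx}
k_i^+(z)x_{i'}(w)=f_{ii'}(w/z)\,x_{i'}(w)k_i^+(z),
\end{equation}
where $f_{ii'}(u)\in1+u\FF[[u]]$ and $f_{ii}(u)=(1-q^2u)/(1-u)$.

\section{Principal subspaces and quasi-particles}\label{sec:qp}

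\subsection{Principal subspaces}
The \emph{principal subspace} $W(\Lambda)\subset V$ is spanned by the products of operators $x^+_{\alpha_i}(l)$ applied to $v_\Lambda$. For $\bN=(N_1,\ldots,N_n)$, let $W_\bN$ be the span of the products with $N_i$ factors of color $i$. The eigenvalues of the $K_i$ show that $W(\Lambda)=\bigoplus_\bN W_\bN$.

From now on every variable $z$ of a current carries a color $i(z)$. Put
$$g(z,w)=\begin{cases}\dfrac{z-q^2w}{z-w}&\text{if }i(z)=i(w),\\[6pt] z-q^{-1}w&\text{if $i(z)$ and $i(w)$ are adjacent},\\ 1&\text{otherwise},\end{cases}$$
and
$$\Phi(z_1,\ldots,z_N)=\Bigl(\prod_{a<b}g(z_a,z_b)\Bigr)x_{i(z_1)}(z_1)\cdots x_{i(z_N)}(z_N).$$

\begin{lem}\label{lem:sym}
The series $\Phi$ maps $V$ to $V((z_1,\ldots,z_N))$ and is symmetric in the variables of each color. Listing the colored variables in another order changes $\Phi$ at most by a sign.
\end{lem}

\begin{proof}
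Let $D$ be the product of the $z_a-z_b$ with $a<b$ and $i(z_a)=i(z_b)$. By \eqref{eq:xx} and \eqref{eq:comm}, exchanging two neighboring variables of colors $i,i'$ multiplies $D\Phi$ by $-1$ if $a_{ii'}\ne0$, and by $1$ otherwise. Hence $D\Phi$ is skew-symmetric in the variables of each color. Any variable can be brought to the right end, so $D\Phi v\in V((z_1,\ldots,z_N))$ for all $v\in V$. A skew-symmetric element of this space is $D$ times a symmetric one, and the lemma follows.
\end{proof}

Fix $\bN$. Let $Z$ be a list of variables, $N_i$ of them of color $i$, with the colors weakly decreasing from left to right. Define
$$F=\Phi(Z)v_\Lambda.$$
By Lemma \ref{lem:sym}, the currents $x_{i(z)}(z)$, $z\in Z$, applied to $v_\Lambda$ in any order give $F$ times a nonzero rational function. Thus \emph{the coefficients of $F$ span $W_\bN$}.

\subsection{Quasi-particles of types 1 and 2}
Let $z_1,\ldots,z_m$ have color $i$. By the definition of $\Phi$ and by \eqref{eq:kx},
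\begin{align}
\prod_{a<b}\Bigl(1-q^2\frac{z_b}{z_a}\Bigr)\,x_i(z_1)\cdots x_i(z_m)&=\prod_{a<b}\Bigl(1-\frac{z_b}{z_a}\Bigr)\,\Phi(z_1,\ldots,z_m),\label{eq:t1}\\
\bar x_i(z_1)\cdots\bar x_i(z_m)&=\Phi(z_1,\ldots,z_m)\,k_i^+(z_1)\cdots k_i^+(z_m).\label{eq:t2}
\end{align}
So in both expressions we may substitute for $(z_1,\ldots,z_m)$ the \emph{string} $(y,q^2y,\ldots,q^{2m-2}y)$.

\begin{defn}[\cite{K}]
The results of this substitution in \eqref{eq:t1} and \eqref{eq:t2} are denoted by
$$x^+_{m\alpha_i}(y)=\sum_{l\in\ZZ}x^+_{m\alpha_i}(l)y^{-l-m}\qquad\text{and}\qquad\bar x^+_{m\alpha_i}(y)=\sum_{l\in\ZZ}\bar x^+_{m\alpha_i}(l)y^{-l-m},$$
respectively. Their coefficients are the \emph{quasi-particles} of type 1 and type 2, of color $i$, charge $m$ and degree $l$.
\end{defn}

A \emph{color-charge-type} is a sequence $\bm=((i_1,m_1),\ldots,(i_M,m_M))$ of colors $i_1\le\cdots\le i_M$ and positive integers $m_p$, such that $m_p\ge m_{p+1}$ whenever $i_p=i_{p+1}$. A \emph{block} is a maximal interval of indices $p$ on which $(i_p,m_p)$ is constant. Except in Definition \ref{def:B} and Theorem \ref{main}, we consider only those $\bm$ with $\sum_{i_p=i}m_p=N_i$ for all $i$. There are finitely many of them.

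Cut $Z$ into consecutive groups $Z_M,\ldots,Z_1$ of sizes $m_M,\ldots,m_1$, and substitute the string $(y_p,q^2y_p,\ldots,q^{2m_p-2}y_p)$ for $Z_p$. Let $F_\bm(y_1,\ldots,y_M)$ be the resulting specialization of $F$. We compare it with
$$X_\bm=x^+_{m_M\alpha_{i_M}}(y_M)\cdots x^+_{m_1\alpha_{i_1}}(y_1)v_\Lambda$$
and with the analogous series $\bar X_\bm$ of type 2. By a \emph{unit} we mean an element of $\FF[[y_1/y_2,\ldots,y_{M-1}/y_M]]$ with nonzero constant term.

\begin{lem}\label{lem:unit}
Each of $X_\bm$ and $\bar X_\bm$ is a unit times
$$F_\bm\prod_{p'<p,\ i_{p'}=i_p-1}y_p^{-m_{p'}m_p}.$$
\end{lem}

\begin{proof}
The series $F$ is $\Phi(Z_M)\cdots\Phi(Z_1)v_\Lambda$ times the factors $g(z,w)$ with $z\in Z_p$, $w\in Z_{p'}$ and $p'<p$. Such a factor specializes to $y_p$ times a unit if the colors are adjacent, and to a unit otherwise. By \eqref{eq:t1}, $\Phi(Z_p)$ specializes to a nonzero multiple of $x^+_{m_p\alpha_{i_p}}(y_p)$. This settles $X_\bm$. For $\bar X_\bm$, use \eqref{eq:t2} and move all the $k_i^+$ to $v_\Lambda$. By \eqref{eq:kx} this produces only units.
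\end{proof}

\subsection{The main theorem}
For $m_p\le c$, put $d_p=\sum_{s=1}^{m_p}\delta_{i_pj_s}$.

\begin{defn}[{\cite[Section 2.4]{K}}]\label{def:B}
The set $\mathfrak{B}_{W(\Lambda)}$ consists of the monomials
$$b=x^+_{m_M\alpha_{i_M}}(l_M)\cdots x^+_{m_1\alpha_{i_1}}(l_1),$$
where $\bm$ is any color-charge-type with all $m_p\le c$, and
\begin{align*}
l_p&\le\sum_{p':\,i_{p'}=i_p-1}\min\{m_{p'},m_p\}-d_p-\sum_{p':\,i_{p'}=i_p,\ m_{p'}>m_p}2m_p-m_p&&\text{for all }p,\\
l_{p+1}&\le l_p-2m_p&&\text{for $p,p+1$ in one block}.
\end{align*}
The set $\bar{\mathfrak{B}}_{W(\Lambda)}$ consists of the corresponding monomials $\bar b$ of type 2.
\end{defn}

Theorem \ref{main} asserts that each of these sets, applied to $v_\Lambda$, gives a basis of $W(\Lambda)$. To simplify the inequalities, put
\begin{equation}\label{eq:eta}
\eta_p=d_p+\sum_{p'<p}a_{i_{p'}i_p}\min\{m_{p'},m_p\},\qquad \nu_p=-l_p-m_p-\eta_p.
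\end{equation}
At the start of a block, the first inequality reads $\nu_p\ge0$. Inside a block $\eta_{p+1}=\eta_p+2m_p$, so the second inequality reads $\nu_{p+1}\ge\nu_p$. The remaining instances of the first inequality follow from these. Hence the monomials of color-charge-type $\bm$ are indexed by
$$\mathcal{N}_\bm=\{\nu\in\ZZ_{\ge0}^M\mid\nu\text{ is weakly increasing on every block}\}.$$
Denote them by $b_{\bm,\nu}$ and $\bar b_{\bm,\nu}$. The vectors $b_{\bm,\nu}v_\Lambda$ and $\bar b_{\bm,\nu}v_\Lambda$ are the coefficients of $y^{\eta+\nu}$ in $X_\bm$ and $\bar X_\bm$.

\section{The spanning set of $W(\Lambda)$}\label{sec:span}

\subsection{An explicit formula}
A map $\ell\colon Z\to\{1,\ldots,c\}$ distributes the variables among the tensor factors of $T$. Set
$$v_\ell=e^{\mu_1}\otimes\cdots\otimes e^{\mu_c},\qquad\text{where }\mu_s=\lambda_{j_s}+\sum_{\ell(z)=s}\alpha_{i(z)},$$
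and
\begin{equation}\label{eq:R}
R_\ell=\prod_{z\in Z}z^{\delta_{i(z)j_{\ell(z)}}}\prod_{\ell(z)>\ell(w)}g(z,w)\prod_{\substack{\ell(z)=\ell(w)\\ i(z)=i(w),\ z\ne w}}(z-q^2w).
\end{equation}
The last two products run over ordered pairs $(z,w)$ of variables in $Z$.

\begin{pro}\label{pro:formula}
There are nonzero constants $\kappa_\ell\in\FF$ such that
\begin{equation}\label{eq:F}
F=\sum_\ell\kappa_\ell\,R_\ell\prod_{z\in Z}E_{i(z)}^{(\ell(z))}(z)\,v_\ell.
\end{equation}
\end{pro}

\begin{proof}
Expand every current by Theorem \ref{thm:DI}, and put the term with factors $x_{i(z)}^{(\ell(z))}(z)$ in normal order. Up to a nonzero constant, the normally ordered product sends $v_\Lambda$ to the first product in \eqref{eq:R} times $\prod_zE_{i(z)}^{(\ell(z))}(z)v_\ell$. In addition, each pair of variables contributes a contraction. Let $z$ stand to the left of $w$. Up to nonzero constants, there are three cases.
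\begin{itemize}
\item If $\ell(z)>\ell(w)$, the contraction is $1$. Together with the factor $g(z,w)$ from $\Phi$, the pair contributes $g(z,w)$.
\item If $\ell(z)<\ell(w)$, the contraction is the fraction in \eqref{eq:ope2}. Its product with $g(z,w)$ is $\pm g(w,z)$.
\item If $\ell(z)=\ell(w)$, the contraction is given by \eqref{eq:ope1}. Its product with $g(z,w)$ is $(z-q^2w)(z-q^{-2}w)$ for equal colors and $1$ otherwise.
\end{itemize}
Up to constants, these are the remaining factors of $R_\ell$.
\end{proof}

The only denominators in \eqref{eq:F} are differences $z-w$ of variables of equal color, and none of them becomes zero when the strings of $\bm$ are substituted. So $F_\bm$ can be computed term by term. Call $\ell$ \emph{admissible} for $\bm$ if it strictly decreases along every string $(y_p,q^2y_p,\ldots,q^{2m_p-2}y_p)$.

\begin{lem}\label{lem:admissible}
The specialization of $R_\ell$ is nonzero if and only if $\ell$ is admissible for $\bm$. In particular, $F_\bm=0$ if some $m_p$ exceeds $c$.
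\end{lem}

\begin{proof}
The only factors that can become zero are $z-q^2w$, where $z$ immediately follows $w$ in a string. Such a factor occurs in \eqref{eq:R} exactly when $\ell(z)\ge\ell(w)$.
\end{proof}

\subsection{Filtration and divisibility}
Put $\|\bm\|=\sum_p m_p(m_p+1)/2$. Let $W^\sigma$ be the span of the coefficients of all $F_\bm$ with $\|\bm\|\ge\sigma$. When all charges equal $1$, the series $F_\bm$ is $F$ itself. We thus obtain a finite filtration
$$W_\bN=W^0\supset W^1\supset\cdots\supset0.$$

Let all charges of $\bm$ be at most $c$. For $p'<p$, denote the pairs $(y_{p'},m_{p'})$ and $(y_p,m_p)$ by $(y,m)$ and $(y',m')$ in such a way that $m\ge m'$; for equal charges take $y=y_{p'}$. Define
$$G_{p'p}=\begin{cases}
\displaystyle\prod_{k=1}^{m'}(y'-q^{-2k}y)(y'-q^{2(m-m'+k)}y)&\text{if }i_{p'}=i_p,\\[12pt]
\displaystyle\prod_{k=1}^{m-1}\prod_{k'=0}^{m'-1}(q^{2k'}y'-q^{2k-1}y)&\text{if }i_{p'}=i_p-1,\\[12pt]
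1&\text{otherwise},
\end{cases}$$
and $G_\bm=\prod_py_p^{d_p}\prod_{p'<p}G_{p'p}$. In the three cases,
\begin{equation}\label{eq:deg}
\deg G_{p'p}=2\min\{m_{p'},m_p\},\qquad m_{p'}m_p-\min\{m_{p'},m_p\},\qquad 0.
\end{equation}

\begin{pro}\label{pro:div}
Let $\sigma=\|\bm\|$. Then, modulo $W^{\sigma+1}$,
$$F_\bm\equiv G_\bm H_\bm,\qquad H_\bm=\sum_{\nu\in\ZZ_{\ge0}^M}h_{\bm,\nu}\,y^\nu,\qquad h_{\bm,\nu}\in W^\sigma/W^{\sigma+1},$$
and $H_\bm$ is symmetric in the variables of each block.
\end{pro}

\begin{proof}
Divisibility can be tested on homogeneous components, coordinate by coordinate in a basis of $W^\sigma$ adapted to $W^{\sigma+1}$. It therefore suffices to treat coprime factors of $G_\bm$ separately. In the first two steps, $\ell$ is admissible and $R_\ell$ is specialized.

\emph{Powers of $y_p$.} The map $\ell$ takes $m_p$ distinct values on the $p$-th string, and $\delta_{i_pj_s}$ is weakly increasing in $s$. Hence $y_p^{d_p}$ divides the first product in \eqref{eq:R}.

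\emph{Adjacent colors.} Let $z=q^{2k-2}y$ and $z'=q^{2k}y$ be consecutive entries of the string of length $m$, and let $w$ be an entry of the other string. Since $\ell(z)>\ell(z')$, we have $\ell(z)>\ell(w)$ or $\ell(w)>\ell(z')$. Accordingly, $R_\ell$ contains
$$g(z,w)=-q^{-1}(w-q^{2k-1}y)\qquad\text{or}\qquad g(w,z')=w-q^{2k-1}y.$$
Different choices of $(k,w)$ use different ordered pairs in \eqref{eq:R}. So $G_{p'p}$ divides the numerator of $R_\ell$.

A factor $g(z,w)$ with $z,w$ in the same string becomes a constant. The denominator of $R_\ell$ thus consists of linear forms $y_{p'}-q^{2k}y_p$ with $p'\ne p$ and $i_{p'}=i_p$. These are prime to the variables and to the factors just found. The homogeneous components of $F_\bm$ are Laurent polynomials by Lemma \ref{lem:sym}, so by \eqref{eq:F} they are polynomials divisible by all those factors.

\emph{Equal colors.} Let $1\le k\le m'$, and put $y'=q^{-2k}y$ or $y'=q^{2(m-m'+k)}y$. The union of the two strings is then a string of length $m+k$, and their intersection is a string of length $m'-k$, possibly empty. By the symmetry of $F$, the series $F_\bm$ becomes a specialization of $F_{\bm'}$, where $\bm'$ has the charges $m+k$ and $m'-k$ in place of $m$ and $m'$ (a zero charge is dropped). Since
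$$\|\bm'\|-\|\bm\|=k(m-m'+k)>0,$$
this specialization vanishes modulo $W^{\sigma+1}$. The $2m'$ linear factors of $G_{p'p}$ are pairwise nonproportional, so their product divides $F_\bm$ modulo $W^{\sigma+1}$.

Finally, both $F_\bm$ and $G_\bm$ are symmetric in the variables of each block, and hence so is $H_\bm$.
\end{proof}

\subsection{The spanning set}
Let $I_\sigma$ be the set of pairs $(\bm,\nu)$ such that $\|\bm\|=\sigma$, all $m_p\le c$, and $\nu\in\mathcal{N}_\bm$.

\begin{thm}\label{thm:span}
The vectors $h_{\bm,\nu}$, $(\bm,\nu)\in I_\sigma$, span $W^\sigma/W^{\sigma+1}$. The vectors $b_{\bm,\nu}v_\Lambda$, $(\bm,\nu)\in I_\sigma$, lie in $W^\sigma$, and their classes are obtained from the $h_{\bm,\nu}$ by an invertible change of coordinates. The same holds for the $\bar b_{\bm,\nu}v_\Lambda$.
\end{thm}

\begin{proof}
The first claim follows from Lemma \ref{lem:admissible} and Proposition \ref{pro:div}.

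Each $G_{p'p}$ is $y_p^{\deg G_{p'p}}$ times a unit. By Lemma \ref{lem:unit}, \eqref{eq:eta} and \eqref{eq:deg}, the series $X_\bm$ has coefficients in $W^\sigma$ and satisfies
$$X_\bm\equiv y^\eta\,u\,H_\bm\pmod{W^{\sigma+1}}$$
for some unit $u=\sum_\beta u_\beta y^\beta$. Taking the coefficient of $y^{\eta+\nu}$ gives
$$b_{\bm,\nu}v_\Lambda\equiv u_0\,h_{\bm,\nu}+\sum_{\beta\ne0,\ \nu-\beta\in\ZZ_{\ge0}^M}u_\beta\,h_{\bm,\nu-\beta},\qquad u_0\ne0.$$
Every exponent $\beta\ne0$ of $u$ has coordinate sum zero, and its first nonzero coordinate is positive. So $\nu-\beta$ is lexicographically smaller than $\nu$. Sorting it increasingly within each block does not change $h_{\bm,\nu-\beta}$ and does not raise it in the lexicographic order. For fixed $\bm$ and fixed $\sum_p\nu_p$, the transition matrix is therefore finite and triangular, with diagonal entries $u_0$. The argument for $\bar X_\bm$ is identical.
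\end{proof}

\section{Linear independence}\label{sec:indep}

\subsection{The projection}
Let all charges of $\bm$ be at most $c$. Denote by $\ell_\bm$ the admissible map with values $m_p,\ldots,2,1$ along the $p$-th string, and put $v_\bm=v_{\ell_\bm}$. Let $\pi_\bm\colon T\to Sv_\bm$ be the $S$-linear projection that kills all other basis vectors $e^{\mu_1}\otimes\cdots\otimes e^{\mu_c}$. Set
$$\mathcal{E}_{i,m}(y)=\prod_{s=1}^mE_i^{(s)}(q^{2(m-s)}y)=\sum_{r\ge0}\theta_{i,m,r}\,y^r,\qquad\theta_{i,m,r}\in S,\quad\theta_{i,m,0}=1.$$

\begin{lem}\label{lem:proj}
Let $\sigma=\|\bm\|$. The map $\pi_\bm$ kills $W^{\sigma+1}$. The induced map on $W^\sigma/W^{\sigma+1}$ kills $H_{\bm'}$ for all $\bm'\ne\bm$ with $\|\bm'\|=\sigma$, and
$$\pi_\bm H_\bm=\kappa\prod_p\mathcal{E}_{i_p,m_p}(y_p)\,v_\bm\qquad\text{for some nonzero }\kappa\in\FF.$$
\end{lem}

\begin{proof}
The vector $v_\ell$ records how many variables of each color lie in each tensor factor. In particular, it determines $\sum_z\ell(z)$. Suppose that $\|\bm'\|\ge\sigma$, that $\ell$ is admissible for $\bm'$, and that $v_\ell=v_\bm$. Then
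$$\sigma=\sum_z\ell(z)\ge\|\bm'\|\ge\sigma,$$
and equality forces $\ell=\ell_{\bm'}$. Now $v_{\bm'}=v_\bm$ means that, for all $i$ and $s$, the two types have equally many strings of color $i$ and length at least $s$. Hence $\bm'=\bm$.

By \eqref{eq:F} and Lemma \ref{lem:admissible}, it follows that $\pi_\bm F_{\bm'}=0$ whenever $\|\bm'\|\ge\sigma$ and $\bm'\ne\bm$. This proves the first two claims. It also follows that only the term $\ell_\bm$ survives in $\pi_\bm F_\bm$, so that
\begin{equation}\label{eq:lead}
G_\bm\,\pi_\bm H_\bm=R\prod_p\mathcal{E}_{i_p,m_p}(y_p)\,v_\bm,
\end{equation}
where $R\ne0$ is the specialization of $\kappa_{\ell_\bm}R_{\ell_\bm}$.

We compute the degree of the homogeneous function $R$ from \eqref{eq:R}. The first product has degree $\sum_pd_p$, and pairs inside one string contribute $0$. Two strings of lengths $m\ge m'$ share exactly $m'$ values of $\ell_\bm$. They therefore contribute $2m'$ for equal colors, $mm'-m'$ for adjacent colors, and $0$ otherwise. By \eqref{eq:deg}, $\deg R=\deg G_\bm$. The components of this degree in \eqref{eq:lead} give $G_\bm\,\pi_\bm h_{\bm,0}=R\,v_\bm$. Thus $R/G_\bm$ is a nonzero constant.
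\end{proof}

\subsection{Proof of linear independence}

\begin{thm}\label{thm:indep}
The vectors $h_{\bm,\nu}$, $(\bm,\nu)\in I_\sigma$, are linearly independent.
\end{thm}

\begin{proof}
Let $1\le m\le c$ and $r\ge1$. By \eqref{eq:E}, $\theta_{i,m,r}$ is a nonzero multiple of $a_i^{(m)}(-r)$ plus a polynomial in the $a_i^{(s)}(-r')$ with $(s,r')$ lexicographically smaller than $(m,r)$. These elements $\theta_{i,m,r}$ of $S$ are therefore algebraically independent.

Apply $\pi_\bm$ to a linear relation among the given vectors. By Lemma \ref{lem:proj}, only the terms of color-charge-type $\bm$ remain, and
$$\pi_\bm h_{\bm,\nu}=\kappa\prod_p\theta_{i_p,m_p,\nu_p}\,v_\bm.$$
The monomial on the right determines the multiset of the $\nu_p$ in each block, and so it determines $\nu\in\mathcal{N}_\bm$. Distinct monomials are linearly independent. Hence all coefficients of the relation vanish.
\end{proof}

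\begin{thm}\label{main}
Let $\Lambda=c_0\Lambda_0+c_j\Lambda_j$, where $1\le j\le n$, $c_0,c_j\in\ZZ_{\ge0}$ and $c_0+c_j>0$. Then each of $\{bv_\Lambda \mid b\in\mathfrak{B}_{W(\Lambda)}\}$ and $\{bv_\Lambda \mid b\in\bar{\mathfrak{B}}_{W(\Lambda)}\}$ is a basis of $W(\Lambda)$.
\end{thm}

\begin{proof}
Fix $\bN$. By Theorems \ref{thm:span} and \ref{thm:indep}, the classes of the $b_{\bm,\nu}v_\Lambda$ with $(\bm,\nu)\in I_\sigma$ form a basis of $W^\sigma/W^{\sigma+1}$, and so do the classes of the $\bar b_{\bm,\nu}v_\Lambda$. Since the filtration is finite, the union over $\sigma$ of either family is a basis of $W_\bN$. Taking the union over $\bN$ completes the proof.
\end{proof}

\end{document}
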